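\documentclass[10pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\cl}{\phi}
\newcommand{\is}{\Sigma}
\newcommand{\imp}{\rightarrow}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Mi}{Mi}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\maj}{maj}
\newcommand{\genD}{\operatorname{gen}_D}

\declaretheorem[style=plain, name=Theorem]{thm}
\declaretheorem[style=plain, name=Question]{ques}
\declaretheorem[style=plain, name=Lemma]{lem}
\declaretheorem[style=definition, name=Example]{exam}

\title{Short proofs for computing the $D$-base and $D$-relation\\
of a finite closure system}
\author{Claude}
\date{Autonomous unpublished manuscript}

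\begin{document}
\maketitle

\begin{abstract}
The $D$-base is a description of a finite closure system by implications, and
the $D$-relation records which elements occur in its non-binary premises.
Adaricheva, Nourine and Vilmin proved that the $D$-base can be listed with
polynomial delay from any implicational base, that it can be listed in
output-quasi-polynomial time from the meet-irreducible elements, and that
deciding the $D$-relation from an implicational base is $\NP$-complete.

We give simpler, self-contained proofs of these results. The polynomial-delay
algorithm runs on the input implications themselves and is justified by one
short induction, with no reduction to key enumeration and no strong
connectivity argument. The quasi-polynomial algorithm rests on one halving
lemma, which replaces the appeal to Elbassioni's dualization algorithm for
distributive lattices.
\end{abstract}

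\section{Introduction}

A \emph{closure system} is a family of subsets of a finite set $X$ that has $X$
as a member and is stable under intersection. Since it can be exponentially
large, an algorithm usually receives it in one of two compact forms. One is the
list of its \emph{meet-irreducible elements}. The other is an
\emph{implicational base} (IB), a list of rules $B \imp d$ that its members
must obey.

The \emph{$D$-base} of Adaricheva, Nation and Rand~\cite{ANR13} is a
distinguished IB. Besides the valid rules $a \imp c$, it keeps a rule
$A \imp c$ only when no element of $A$ can be dropped or traded for elements
that it strictly implies. Its non-binary rules define the \emph{$D$-relation},
known from the theory of free lattices~\cite{FJN95}. Adaricheva, Nourine and
Vilmin~\cite{ANV} considered the following question.

\begin{ques}
How hard is it to obtain the $D$-relation from an IB, and to obtain the
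$D$-base from each of the two representations?
\end{ques}

The $D$-base can be much larger than the input. A listing algorithm is called
\emph{output-polynomial} or \emph{output-quasi-polynomial} if its running time
is polynomial or quasi-polynomial in the total size of input and output. It has
\emph{polynomial delay} if the time before the first output, between
consecutive outputs, and after the last one is polynomial in the input size.
No output may be repeated.

\paragraph{Contributions.}
We reprove the five main theorems of~\cite{ANV}, keeping their numbering. As in
that paper, closure systems are standard (see Section~\ref{sec:prelim}). The
first two theorems concern the $D$-relation.

\begin{restatable}{thm}{ThmAcyclic}\label{thm:acyclic}
Deciding $cDa$ from an IB is $\NP$-complete, even if the closure system is
acyclic and every premise has at most two elements.
\end{restatable}

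\begin{restatable}{thm}{ThmLB}\label{thm:lb}
Deciding $cDa$ from an IB is $\NP$-complete, even if the closure system is
lower bounded and has no $D$-path of length more than two.
\end{restatable}

The other three concern the $D$-base.

\begin{restatable}{thm}{ThmDual}\label{thm:dual}
The $D$-base can be listed from the meet-irreducible elements in
output-polynomial time if and only if distributive lattice dualization can be
solved in output-polynomial time.
\end{restatable}

\begin{restatable}{thm}{ThmMi}\label{thm:mi}
The $D$-base can be listed from the meet-irreducible elements in
output-quasi-polynomial time.
\end{restatable}

\begin{restatable}{thm}{ThmIB}\label{thm:ib}
The $D$-base can be listed from an arbitrary IB with polynomial delay.
\end{restatable}

The only external result used in the proofs is the $\NP$-hardness of SAT. The
main simplifications are in the two algorithms.

For Theorem~\ref{thm:ib}, the proof in~\cite{ANV} builds an auxiliary closure
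system for each element $c$. It compares forward chaining in the two systems to
identify the premises for $c$ with certain keys of the new one. It then applies
a theorem on such keys to get a strongly connected solution graph for each $c$,
and traverses the components of the union of these graphs. We instead keep the
trivial implication $c \imp c$ as a starting point. Every premise for $c$ can be
reached from it using the input implications (Lemma~\ref{lem:exchange}), so the
auxiliary systems, the keys and strong connectivity are all unnecessary.

For Theorem~\ref{thm:mi}, the proof in~\cite{ANV} invokes the algorithm of
Elbassioni~\cite{Elb22}, which uses three decomposition rules, balanced sets and
a system of recurrences. We replace it by an exhaustive search through
intersections of logarithmically many sets (Lemma~\ref{lem:halving}). Our
running time is $N^{O(\log N)}$, where $N$ is the size of input and output.
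This proves the theorem as stated. The sharper bound $N^{o(\log N)}$ still
requires~\cite{Elb22}.

For Theorems~\ref{thm:acyclic}--\ref{thm:dual} we use the constructions
of~\cite{ANV}, with SAT in place of 1-in-3 SAT, and shorten only their
verification.

\paragraph{Related work.}
The exchange step in Section~\ref{sec:ib} goes back to the key enumeration of
Lucchesi and Osborn~\cite{LO78}; see~\cite{BCH90} for a related use of
resolution and~\cite{BBCKM22} for polynomial delay. Ennaoui and
Nourine~\cite{EN25} adapted it to order ideals, and~\cite{ANV} uses their
version. Lemma~\ref{lem:exchange} is a variant of their argument. What we add is
that starting from $c$ itself makes it apply directly to the $D$-base.
Lemmas~\ref{lem:ideals} and~\ref{lem:relation} rephrase characterizations found
in~\cite{FJN95, ANV}.

Quasi-polynomial dualization of hypergraphs is due to Fredman and
Khachiyan~\cite{FK96}. The halving step in Section~\ref{sec:mi} comes from the
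hypergraph algorithms of Gaur~\cite{Gau99}, Boros and Makino~\cite{BM09} and,
most closely, Gottlob and Malizia~\cite{GM18}. It is also akin to the halving
algorithm of learning theory~\cite{Lit88}. We observe that it carries over to
the ideals of any poset, provided one branches on a maximal element. Two recent
preprints give a faster algorithm for hypergraph duality~\cite{EGR26} and a
quasi-polynomial lower bound under the Exponential Time
Hypothesis~\cite{KKW26}. We use neither.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} describes the $D$-base in terms of ideals.
Section~\ref{sec:relation} treats the $D$-relation. Sections~\ref{sec:mi}
and~\ref{sec:ib} list the $D$-base from meet-irreducible elements and from an
IB. These three sections are independent of each other.
Section~\ref{sec:conclusion} states two open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a set of $n$ elements. We abbreviate $S \cup \{x\}$ and
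$S \setminus \{x\}$ to $S + x$ and $S - x$.

\paragraph{Closure systems and their representations.}
The members of a closure system $(X, \cc{F})$ are its \emph{closed sets}, and
$\cl(A)$ is the least closed set including $A$. We say that $A$
\emph{generates} $c$ if $c \in \cl(A)$. The system is \emph{standard} if
$\cl(c) - c$ is closed for every $c \in X$, which we always assume.

An IB of $\cc{F}$ is a set $\is$ of implications $B \imp d$, with
\emph{premise} $B \subseteq X$ and \emph{conclusion} $d \in X$, such that $F$ is
closed exactly when no implication of $\is$ has $B \subseteq F$ and
$d \notin F$. A closed set other than $X$ is \emph{meet-irreducible} if it is
not the intersection of strictly larger closed sets. These sets form the family
$\Mi(\cc{F})$, and each closed set is the intersection of those that include
it. Hence
\begin{equation}\label{eq:mi}
A \text{ generates } c \iff
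A \not\subseteq M \text{ for all } M \in \Mi(\cc{F}) \text{ with } c \notin M.
\end{equation}
Closures are computable in polynomial time from $\Mi(\cc{F})$
by~\eqref{eq:mi}, and from an IB by repeatedly adding the conclusion of a
violated implication.

\paragraph{Ideals.}
Write $a \leq b$ if $a \in \cl(b)$. This is a partial order, because $a \leq b$
and $a \neq b$ give $\cl(a) \subseteq \cl(b) - b$. Let $\dn A$ be the set of
elements below or equal to some element of $A$ (denoted $\cl^b(A)$
in~\cite{ANV}), and let $\up x = \{y : y \geq x\}$. An \emph{ideal} is a set $I$
with $\dn I = I$. It is determined by its set $\max I$ of maximal elements, as
$I = \dn \max I$. Unions and intersections of ideals are ideals, closed sets
are ideals, and $\cl(\dn A) = \cl(A)$.

Suppose an ideal $Y$ has some property that passes to larger ideals. To
\emph{reduce} $Y$, visit each $x \in X$ once, and replace $Y$ by the ideal
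$Y \setminus \up x$ whenever the latter has the property. The result $I$ is a
minimal ideal with the property. Indeed, if an ideal $J \subseteq I$ had the
property and omitted some $x \in I$, then $J \subseteq Y \setminus \up x$ held
when $x$ was visited, and $x$ would have been removed.

\paragraph{$D$-generators and the $D$-base.}
A \emph{minimal generator} of $c$ is an inclusion-minimal set generating $c$.
It is a \emph{$D$-generator} if, calling it $A$, we have $c \notin \dn A$ and no
other minimal generator of $c$ is included in $\dn A$. With $\genD(c)$ the
family of $D$-generators of $c$, the \emph{$D$-base} is
\[
\is_D = \{a \imp c : c < a\} \cup \{A \imp c : c \in X,\ A \in \genD(c)\}.
\]
Its first part, the \emph{binary part}, is computable in polynomial time from
either representation. For the second part, let $\cc{I}(c)$ be the family of
inclusion-minimal ideals that generate $c$.

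\begin{lem}\label{lem:ideals}
The ideal $\dn c$ belongs to $\cc{I}(c)$ and is its only member containing $c$.
The map $I \mapsto \max I$ is a bijection from the other members of $\cc{I}(c)$
to $\genD(c)$, with inverse $A \mapsto \dn A$.
\end{lem}

\begin{proof}
An ideal containing $c$ includes $\dn c$, and an ideal strictly inside $\dn c$
lies in the closed set $\cl(c) - c$. This proves the first statement.

Let $I \in \cc{I}(c)$. If $S \subseteq I$ generates $c$, then $\dn S = I$ by
minimality, so $\max I \subseteq S$. Since $\max I$ generates $c$, it is the
only minimal generator of $c$ inside $I$. It is therefore a $D$-generator when
$c \notin I$. Conversely, let $A \in \genD(c)$ and choose $I \in \cc{I}(c)$
inside $\dn A$. Then $\max I$ is a minimal generator of $c$ inside $\dn A$.
Thus $\max I = A$, and $I = \dn A$ omits $c$.
\end{proof}

\paragraph{The relations $\delta$ and $D$.}
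We write $c \delta a$ if $a$ lies in a minimal generator of $c$ other than
$\{c\}$, and $cDa$ if $a$ lies in a $D$-generator of $c$. Both relations are
irreflexive. The system is \emph{acyclic} if $\delta$ has no directed cycle, and
\emph{lower bounded} if $D$ has none. The length of a $D$-path is its number of
arcs.

\section{Deciding the \texorpdfstring{$D$}{D}-relation from an implicational base}
\label{sec:relation}

The following criterion spares us from describing all generators of an element.

\begin{lem}\label{lem:relation}
For $a \neq c$, we have $cDa$ if and only if some ideal $I$ with
$a \in \max I$ generates $c$ while $I - a$ does not.
\end{lem}

\begin{proof}
If $a \in A \in \genD(c)$, take $I = \dn A$ and apply Lemma~\ref{lem:ideals}.
Conversely, choose $J \in \cc{I}(c)$ inside $I$. As $I - a$ does not generate
$c$, we have $a \in J$, hence $a \in \max J$. Since $a \neq c$, this gives
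$J \neq \dn c$, so $\max J$ is a $D$-generator of $c$.
\end{proof}

The ideal $I$ is a certificate, so the problem is in $\NP$. For hardness, take
a SAT instance with non-empty clauses $C_1, \dots, C_m$, where $m \geq 2$, and
let $L$ be the set of all literals over its variables. A subset of $L$ is
\emph{consistent} if it includes no pair $\{\ell, \bar\ell\}$. The instance is
satisfiable exactly when some consistent set meets every clause.

\ThmAcyclic*

\begin{proof}
On $X = L \cup \{c_0, \dots, c_m\}$ take the implications
\[
\ell\,\bar\ell \imp c_m \quad (\ell \in L), \qquad
c_{j-1}\,\ell \imp c_j \quad (1 \leq j \leq m,\ \ell \in C_j).
\]
All premises have two elements, so the system is standard and every set is an
ideal. In the list $L, c_0, \dots, c_m$, each premise precedes its conclusion.
Hence only earlier elements help to derive a given one, and $\delta$ is
acyclic.

We show that $c_m D c_0$ if and only if the instance is satisfiable. A
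consistent set $T$ meeting every clause is closed, and $T + c_0$ generates
$c_m$, so Lemma~\ref{lem:relation} applies. Conversely, suppose that $I$
generates $c_m$ and $I - c_0$ does not. Then $T = I \cap L$ is consistent. Let
$i$ be the largest index with $c_i \in I$. For $j > i$ the set $T$ meets $C_j$,
since otherwise $T \cup \{c_0, \dots, c_{j-1}\}$ would be a closed set including
$I$ and omitting $c_m$. So $T + c_i$ generates $c_m$. This forces $i = 0$, and
$T$ meets every clause.
\end{proof}

\ThmLB*

\begin{proof}
On $X = L \cup \{a, b, c_1, \dots, c_m\}$ take the implications
\[
\ell\,\bar\ell \imp b \quad (\ell \in L), \qquad
a\,\ell \imp c_j \quad (\ell \in C_j), \qquad
c_j \imp a \quad (1 \leq j \leq m), \qquad
c_1 \cdots c_m \imp b.
\]
Here $\cl(c_j) = \{a, c_j\}$, and the other singletons and $\emptyset$ are
closed. So the system is standard, and its only strict comparabilities are
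$a < c_j$.

An ideal generating a literal contains it, as no literal is a conclusion. An
ideal omitting $a$ lies in the closed set $L + b$. Hence the elements of $L + a$
have no $D$-generator. An ideal that generates $c_j$ without containing it must
generate $a$ and some $\ell \in C_j$. It thus includes the ideal $\{a, \ell\}$,
which generates $c_j$. So the $D$-generators of $c_j$ lie in $L + a$. Every arc
of $D$ therefore moves forward in the list
$\{b\},\ \{c_1, \dots, c_m\},\ L + a$, which gives both restrictions.

Now let $I$ be an ideal with $a \in \max I$. It contains no $c_j$, so $I - a$
fails to generate $b$ exactly when it is a consistent set $T$ of literals. In
that case $I$ generates the $c_j$ for which $T$ meets $C_j$. Adding these to $I$
gives a closed set omitting $b$, unless all $c_j$ are added. So $I$ generates
$b$ exactly when $T$ meets every clause. By Lemma~\ref{lem:relation}, $bDa$
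holds if and only if the instance is satisfiable.
\end{proof}

\section{Listing the \texorpdfstring{$D$}{D}-base from meet-irreducible elements}
\label{sec:mi}

A closure system is \emph{distributive} if unions of closed sets are closed.
Its closed sets are then exactly the ideals of its order, so giving it by an IB
is polynomially equivalent to giving a poset. For a family $\cc{B}$ of ideals,
call an ideal \emph{covered} if some member of $\cc{B}$ includes it. Let
$\cc{B}^*$ be the family of minimal uncovered ideals.

\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}}ll}
\multicolumn{2}{@{\hspace{\parindent}}l}{Distributive lattice dualization}\\
\textbf{Input:} & A poset on $X$ and a family $\cc{B}$ of pairwise incomparable ideals.\\
\textbf{Output:} & The family $\cc{B}^*$.
\end{tabular}
\medskip

Given $\Mi(\cc{F})$, let $\cc{B}_c$ consist of the maximal sets among its
members that omit $c$. Then~\eqref{eq:mi} says that
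\begin{equation}\label{eq:dual}
\cc{I}(c) = \cc{B}_c^*.
\end{equation}
By Lemma~\ref{lem:ideals}, the $D$-base is thus obtained from $n$ dualizations,
each with at most $\card{\is_D} + 1$ outputs.

\ThmDual*

\begin{proof}
We have just proved the ``if'' part. For the converse, take a poset on $X$ and
a family $\cc{B}$. We may assume $\cc{B} \neq \emptyset$, as otherwise
$\cc{B}^* = \{\emptyset\}$. The symbols $\dn$ and $\up$ refer to this poset.
Add a new element $d$, and let $\cc{F}'$ consist of the covered ideals and of
the sets $I + d$ for all ideals $I$. These are exactly the intersections of
sets from the list
\[
B \quad (B \in \cc{B}), \qquad (X \setminus \up x) + d \quad (x \in X).
\]
So $\cc{F}'$ is a closure system on $X + d$. We obtain $\Mi(\cc{F}')$ in
polynomial time by discarding each listed set that is the intersection of the
listed sets strictly including it. For $S \subseteq X$, the closure of $S$ is
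$\dn S$ if this ideal is covered and $\dn S + d$ otherwise, and the closure of
$S + d$ is $\dn S + d$. It follows that $\cc{F}'$ is standard, that its order
agrees with the given one on $X$, and that no element of $X$ has a
$D$-generator.

The ideals of $\cc{F}'$ omitting $d$ are the ideals $I$ of $X$ such that
$\dn x$ is covered for all $x \in I$. This condition passes to smaller ideals,
and such an $I$ generates $d$ exactly when it is uncovered. A member of
$\cc{B}^*$ violates the condition exactly when it is of the form $\dn x$. By
Lemma~\ref{lem:ideals}, the $D$-generators of $d$ are therefore the sets
$\max I$ for the members $I$ of $\cc{B}^*$ not of that form. So the $D$-base of
$\cc{F}'$ has at most $(n+1)^2 + \card{\cc{B}^*}$ implications, and it yields
these members. The others are found by testing the $n$ ideals $\dn x$.
\end{proof}

We now solve dualization directly. Fix $\cc{B}$, and let
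$\cc{A} \subseteq \cc{B}^*$ be the family of ideals found so far. For an ideal
$Y$ put
\[
\cc{A}_Y = \{A \in \cc{A} : A \subseteq Y\}, \qquad
\maj(Y) = \{x \in Y : x \text{ lies in at least } \card{\cc{A}_Y}/2
\text{ members of } \cc{A}_Y\}.
\]
Since the members of $\cc{A}$ are ideals, so is $\maj(Y)$. If $\cc{A}_Y$ is
empty, then $\maj(Y) = Y$. A \emph{cut} is an ideal of the form
$X \setminus \up x$ or $B \cup \dn x$, with $x \in X$ and $B \in \cc{B}$. There
are at most $t = n(\card{\cc{B}} + 1)$ cuts.

\begin{lem}\label{lem:halving}
Let $J \in \cc{B}^*$, and let $Y \supseteq J$ be an ideal with
$\maj(Y) \neq J$. Then some cut $Z \supseteq J$ satisfies
$\card{\cc{A}_{Y \cap Z}} \leq \card{\cc{A}_Y}/2$.
\end{lem}

\begin{proof}
If there is some $x \in \maj(Y) \setminus J$, take $Z = X \setminus \up x$. It
includes $J$, and it includes no member of $\cc{A}_Y$ that contains $x$. These
members make up at least half of $\cc{A}_Y$.

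Otherwise the ideal $\maj(Y)$ lies strictly inside $J$, so it omits some
$x \in \max J$. By minimality of $J$, the ideal $J - x$ is included in some
$B \in \cc{B}$. Take $Z = B \cup \dn x$, which equals $B + x$ and includes $J$.
The members of $\cc{A}$ are uncovered, so those inside $B + x$ contain $x$.
Fewer than half of the members of $\cc{A}_Y$ do so.
\end{proof}

\ThmMi*

\begin{proof}
By~\eqref{eq:dual} it suffices to compute $\cc{B}^*$ in
output-quasi-polynomial time. Start with $\cc{A} = \emptyset$ and proceed in
rounds. In a round, let $h = \lceil \log_2 (\card{\cc{A}} + 1) \rceil$ and try
every intersection $Y$ of at most $h$ cuts, the empty intersection being $X$.
Look for a $Y$ such that $\maj(Y)$ is uncovered and includes no member of
$\cc{A}$. If there is one, reduce $\maj(Y)$ to a minimal uncovered ideal, which
is new, and add it to $\cc{A}$. If there is none, stop.

Suppose that some $J \in \cc{B}^*$ is missing from $\cc{A}$. Start from
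$Y = X$, and as long as $\cc{A}_Y \neq \emptyset$ and $\maj(Y) \neq J$, intersect
$Y$ with the cut given by Lemma~\ref{lem:halving}. Since $\card{\cc{A}} < 2^h$,
this ends within $h$ steps. At the end, either $\maj(Y) = J$, or
$\cc{A}_Y = \emptyset$ and $\maj(Y) = Y \supseteq J$. In both cases $\maj(Y)$ is
uncovered and includes no member of $\cc{A}$. So the algorithm stops only when
$\cc{A} = \cc{B}^*$.

There are $\card{\cc{B}^*} + 1$ rounds, and each tries at most $(t+1)^h$ sets.
The total time is $N^{O(\log N)}$, where $N$ is the size of input and output.
\end{proof}

\section{Listing the \texorpdfstring{$D$}{D}-base from an implicational base}
\label{sec:ib}

Let $\is$ be any IB of the closure system. For an ideal $I$ and an implication
$B \imp d$ of $\is$, define the \emph{exchange}
\[
I[B \imp d] = \dn \bigl( (I \setminus \dn d) \cup B \bigr).
\]
Its closure includes $B$, hence $\dn d$, hence $I$. So if $I$ generates $c$,
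then so does $I[B \imp d]$. The next lemma shows that exchanges, started at
$\dn c$, lead to all of $\cc{I}(c)$.

\begin{lem}\label{lem:exchange}
Let $\cc{S} \subseteq \cc{I}(c)$ contain $\dn c$. Suppose that $I[B \imp d]$
includes a member of $\cc{S}$ for every $I \in \cc{S}$ and every $B \imp d$ in
$\is$. Then $\cc{S} = \cc{I}(c)$.
\end{lem}

\begin{proof}
It suffices to show that every ideal $J$ generating $c$ includes a member of
$\cc{S}$. We use downward induction on $\card{J}$. If $c \in J$, then
$\dn c \subseteq J$. Otherwise $J$ is not closed, so some $B \imp d$ in $\is$
has $B \subseteq J$ and $d \notin J$. By induction, the larger ideal
$J \cup \dn d$ includes some $I \in \cc{S}$. Both $I \setminus \dn d$ and $B$
lie in $J$. Hence $J$ includes $I[B \imp d]$, and with it a member of $\cc{S}$.
\end{proof}

For an ideal $Y$ generating $c$, let $\Min_c(Y) \in \cc{I}(c)$ be the result of
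reducing $Y$ with respect to the property of generating $c$. This takes $n$
closure computations. It also tests membership in $\cc{I}(c)$, since
$Y \in \cc{I}(c)$ exactly when $\Min_c(Y) = Y$.

\ThmIB*

\begin{proof}
Output the binary part, and put the $n$ ideals $\dn c$ in a queue. While the
queue is not empty, remove an ideal $I$ from it. For each $c$ such that
$I \in \cc{I}(c)$:
\begin{enumerate}[(1)]
\item output $\max I \imp c$, unless $c \in I$;
\item for each $B \imp d$ in $\is$, put $\Min_c(I[B \imp d])$ in the queue,
unless it has been put there before.
\end{enumerate}

No ideal enters the queue twice, so the algorithm ends and repeats no output.
For each $c$, the members of $\cc{I}(c)$ that ever enter the queue satisfy the
hypothesis of Lemma~\ref{lem:exchange}, so all of $\cc{I}(c)$ enters. By
Lemma~\ref{lem:ideals}, the output is exactly $\is_D$.

Record the ideals that have entered the queue in a binary trie of depth $n$.
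Processing one ideal then takes time polynomial in the input size. An ideal
inserted in step~(2) belongs to $\cc{I}(c)$ and differs from $\dn c$, so it
causes an output when it is removed. Hence at most $n$ removals in the whole
run cause no output, and the delay is polynomial.
\end{proof}

As in~\cite{ANV}, each $D$-generator is processed once, together with all its
conclusions, and the memory used may be exponential. Running the algorithm for
a single $c$, from $\dn c$ alone, lists $\genD(c)$ with polynomial delay.

\begin{exam}
Consider the IB used in~\cite[Section 5]{ANV}, with sets written as words:
\[
4 \imp 3,\ \ 3 \imp 2,\ \ 2 \imp 1,\ \ 15 \imp 2,\ \ 16 \imp 2,\ \
27 \imp 3,\ \ 28 \imp 3,\ \ 36 \imp 4,\ \ 37 \imp 4.
\]
For $c = 4$ we start at $\dn 4 = 1234$. Exchanging with $36 \imp 4$ gives
$1236$. Exchanging with $37 \imp 4$ gives $1237$, which reduces to $127$. From
$127$, the implications $15 \imp 2$ and $16 \imp 2$ give $157$ and $167$. From
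$1236$, the implication $28 \imp 3$ gives $1268$, which reduces to $168$. Taking
maximal elements, we get the five $D$-generators $36$, $27$, $157$, $167$ and
$168$.
\end{exam}

\section{Conclusion}\label{sec:conclusion}

Once $D$-generators are viewed as minimal ideals, each of the two algorithms
needs one further lemma: an induction starting from $\dn c$ when the input is an
IB, and a halving step when it is the family of meet-irreducible elements. Each
algorithm leaves a question open. The first was raised in~\cite{ANV}.

\begin{ques}
Can the $D$-base be listed from an IB with polynomial delay in polynomial space?
\end{ques}

\begin{ques}
Does the bound $N^{O(\sqrt{\log N/\log\log N})}$ of~\cite{EGR26} for hypergraph
duality extend to the ideals of a poset, and hence to the $D$-base?
\end{ques}

\end{document}
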